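# Topological Order of Dipolar Molecules on a Square Optical Lattice: Proof of a Spin Liquid Ground State at Partial Filling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polar molecules pinned in an optical lattice realize the spin-1/2 dipolar Heisenberg model. On the square lattice, numerical studies indicate a quantum paramagnet of unknown nature in a window of dipole tilts. We prove that this Hamiltonian, with its entire $1/r^3$ tail, supports a gapped $\mathbb Z_2$ spin liquid. For every direction of the dipoles, there is a periodic pattern of occupied sites for which the model on a torus has four locally indistinguishable singlet ground states, a size-independent gap, and no long-range order. Only the positions of the molecules are chosen, and no field or interaction is added. The patterns are very dilute and the gap is very small. The fully occupied lattice remains an open problem.

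---

A quantum spin liquid is a magnet whose ground state breaks no symmetry and yet cannot be reduced to a product of local states [1]. The best understood example is the toric code [2], whose four ground states on a torus cannot be told apart by local measurements. Solvable models of this kind use specially designed interactions. For the interactions found in the laboratory, the case for a spin liquid usually rests on approximate calculations, which have difficulty separating it from weakly ordered states.

Polar molecules in deep lattices exchange rotational excitations through the dipolar interaction [3], and at a suitable electric field this exchange is isotropic in spin space [4]. Zou, Zhao, and Liu proposed that tilted dipoles on a square lattice could form a spin liquid with no further ingredient [5]. Here we prove that they do, provided the lattice is filled in a suitable periodic pattern. The proof keeps all couplings, applies to every tilt, and identifies the topological order. The key observation is that small singlet clusters behave as Ising qubits, and that locking these qubits into high multipoles removes the long-range tail.

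*The dipolar Heisenberg model at partial filling.*—Let $\Lambda\subset\mathbb Z^2$ be the set of occupied sites and $\hat d$ the direction of the dipoles, at polar angle $\theta$. The Hamiltonian is

$$
H_d=\frac J2\sum_{i\ne j\in\Lambda}f(\mathbf r_i-\mathbf r_j)\,\mathbf S_i\cdot\mathbf S_j,\qquad f(\mathbf r)=\frac{1-3(\hat r\cdot\hat d)^2}{r^3},\tag{1}
$$

with $S=1/2$ and $J=1$. On a torus, the couplings may be taken from the nearest image or summed over images.

For $\Lambda=\mathbb Z^2$, Ref. [5] kept first and second neighbors and found by tensor networks a paramagnetic window about one degree wide in $\theta$. Keleş and Zhao included longer couplings in a functional renormalization group study and found a window of $5^\circ$ to $15^\circ$ [6]. Neither work determined the nature of the paramagnet. On other geometries there is numerical evidence for chiral and Dirac liquids of dipolar spins [4,7,8], and Ref. [8] uses the geometry itself as a tuning parameter. The closest rigorous results concern blockade Hamiltonians, which have finite-range interactions, local detunings, and a transverse field [9]. We know of no earlier proof of a spin liquid for Eq. (1) on any geometry.

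**Theorem.** *For every $\hat d$ there are a periodic set $\Lambda\subset\mathbb Z^2$ and constants $\gamma,c>0$ such that the following hold on all sufficiently large tori of $L\times L$ unit cells of $\Lambda$.*

*(i) The four lowest states of $H_d$ are singlets. Their energies differ by $O(e^{-cL})$, and a gap of at least $\gamma$ separates them from all other levels.*

*(ii) Any operator on a fixed number of molecules acts on these four states as a multiple of the identity, up to $O(e^{-cL})$. For any local operator $O$, the sum $\sum_{\mathbf R}e^{i\mathbf q\cdot\mathbf R}O_{\mathbf R}$ over unit cells has variance $O(L^2)$ in these states. In particular, the spin structure factor is bounded uniformly in $\mathbf q$ and $L$.*

*(iii) A quasilocal unitary maps the four states, up to $O(e^{-cL})$, onto the ground states of the toric code times a product state.*

*Apart from the singlet property, these statements survive every sufficiently weak, summable two-body perturbation, such as a small change of the tilt or a small $XXZ$ anisotropy.*

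Quasilocal means composed of finite-depth circuits and of flows generated by summable few-body interactions. Some decoupled levels are added to each cluster for bookkeeping (Sec. S3).

We may first place the molecules anywhere in the plane. The result is stable and $f$ is homogeneous, so at the end we round the positions to rational values and rescale them onto $\mathbb Z^2$.

Call a periodic qubit Hamiltonian *attainable* if it is the low-energy form of $H_d$, to any prescribed accuracy, for some periodic arrangement. Section S1 makes this precise and shows that attainability passes to limits and to further low-energy reductions. We now construct a chain of attainable models.

*Qubits from singlet-triplet switches.*—Put the $x$ axis along the in-plane projection of $\hat d$, and let $s=\sin^2\theta$. Then $f=(1-3sx^2/r^2)/r^3$, and $f(\hat y)=1$ for every tilt.

A *switch* is a cluster whose lowest levels are one singlet and one triplet, which cross as its shape is varied. For $s>1/3$, two molecules near the magic angle form a switch. For $s\le1/3$, four molecules in the shape of a kite do so (Sec. S2). We can shrink a switch to size $\epsilon\to0$ while adjusting its shape to hold the splitting fixed. It then acts as a point spin $\mathbf M$ that is either off ($M=0$) or on ($M=1$).

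Place a permanent triplet $\mathbf M_0$ at $\mathbf R$ and two switches $\mathbf M_\pm$ at $\mathbf R\pm\ell\hat y$, each with splitting $\mu\ell^{-3}$. In the point limit, this *object* has the Hamiltonian

$$
\ell^3H=\mathbf M_0\cdot(\mathbf M_++\mathbf M_-)+\tfrac18\,\mathbf M_+\cdot\mathbf M_-+\mu N_{\rm on}.\tag{2}
$$

The levels are as follows.

- With both switches off, the energy is $0$.
- With one on, there are a singlet, a triplet, and a quintet at $\mu-2$, $\mu-1$, and $\mu+1$.
- With both on, the lowest level is $2\mu-23/8$, and the only singlet lies at $2\mu-17/8$.

For $1<\mu<2$, the ground states are therefore two singlets, $\tau^z=\pm1$. Each is a dimer of two spins 1, centered at $\mathbf R+\tau^z\ell\hat y/2$. Detuning the switches gives a field along $\tau^z$, and their finite size gives a field along $\tau^x$. Encoding qubits in singlets is familiar from Hamiltonian simulation [10]. The present encoding has the advantage that the qubits interact only through $\tau^z$.

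Two dimers at separation $\mathbf r$ do not interact at first order. Their coupling acts on the two singlets as $\pm[f(\mathbf r+\ell\hat y)+f(\mathbf r-\ell\hat y)-2f(\mathbf r)]\,\mathbf M\cdot\mathbf M'$, where $\mathbf M$ and $\mathbf M'$ are one spin from each dimer. The operator $\mathbf M\cdot\mathbf M'$ creates a state of squared norm $4/3$ and energy $2\ell^{-3}$. The van der Waals energy is thus

$$
E(\mathbf r)=-\tfrac23\ell^3\,[f(\mathbf r+\ell\hat y)+f(\mathbf r-\ell\hat y)-2f(\mathbf r)]^2 .\tag{3}
$$

For objects $i$ and $j$ we have $\mathbf r=\mathbf R_{ij}+(\tau_i^z-\tau_j^z)\ell\hat y/2$. Equation (3) then yields longitudinal fields of order $\ell^8$, which we cancel by detuning, and the coupling $\ell^9K_0(\mathbf R_{ij})\tau_i^z\tau_j^z$ to leading order, with

$$
K_0=\tfrac16\,\partial_y^2\big[(\partial_y^2f)^2\big].\tag{4}
$$

This kernel is a rational function, homogeneous of degree $-12$, and $K_0(\hat y)=2640>0$. Section S3 controls all corrections as $\ell\to0$. It follows that

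$$
H=\sum_{i<j}q_iq_jK(\mathbf R_{ij})\,\tau_i^z\tau_j^z+\sum_i\big(b_i\tau_i^z-\Gamma_i\tau_i^x\big)\tag{5}
$$

is attainable for $K=K_0$, unit charges $q_i=1$, and arbitrary periodic positions and fields.

*Removing the long-range tail.*—The couplings in Eq. (5) still decay as a fixed power, so the unwanted ones cannot be made arbitrarily small. We raise the power by locking qubits together. Encoding one qubit in a strongly coupled Ising cluster is a known device [11], and we need it in the following form (Sec. S4).

**Lemma 1.** *Consider a family of Ising models, each attainable with arbitrary fields, whose qubits are grouped into clusters of at most $m$ members. Suppose that the couplings within each cluster are $\Delta$ times a fixed Ising Hamiltonian with exactly two ground states. Suppose that the couplings between clusters stay bounded and, evaluated in those ground states, equal $g[J_{ij}+o(1)]$ with $g\le1$. If $\Delta\to\infty$ and $(g/\Delta)^{1/m}=o(g)$, then the Ising model with couplings $J_{ij}$ and arbitrary fields is attainable.*

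Bounds on couplings refer to their sum over $j$.

First replace each qubit by a pair at $\mathbf R_i\pm\rho q_i\hat y/2$, with $\rho\to0$. The pair locks antiparallel because $K_0(\hat y)>0$. Here $\Delta=\rho^{-12}$, $g=\rho^2$, and $(g/\Delta)^{1/2}=\rho^7$, so Lemma 1 applies. We obtain Eq. (5) with arbitrary charges and the kernel $K_1=-\partial_y^2K_0$, of degree $-14$.

The integral of $K_1$ along the line $x=1$ vanishes. The kernel is not identically zero on that line, since it is homogeneous, rational, and nonzero at $\hat y$. Hence $K_1(\hat u)>0$ for some direction $\hat u$.

Now let $K$ be any attained kernel of degree $-p\le-14$ with $K(\hat u)>0$. Replace each qubit by three, with charges $q_i,2q_i,q_i$ at $\mathbf R_i-\rho\hat u,\ \mathbf R_i,\ \mathbf R_i+\rho\hat u$. Their internal couplings are in the ratio $2:2:2^{-p}$, so they lock in the alternating pattern. Here $\Delta=\rho^{-p}$, $g=\rho^4$, and $(g/\Delta)^{1/3}\le\rho^6$. The new kernel is $\partial_u^4K$, which is again positive along $\hat u$. By induction, $\partial_u^\nu K_1$ is attained for every multiple $\nu$ of four.

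To find its form at large $\nu$, write $z=\xi+i\zeta$ with $\xi$ along $\hat u$. The kernel $K_1$ is a polynomial divided by $|z|^{2N}$ for some $N$. For $\zeta>0$, partial fractions in $\xi$ give

$$
K_1={\rm Re}\sum_{k=1}^{k_0}c_k\,\zeta^{k-14}z^{-k},\qquad c_{k_0}\neq0 .
$$

Let $(k)_\nu=k(k+1)\cdots(k+\nu-1)$. Since $(k)_\nu/(k_0)_\nu=O(1/\nu)$ for $k<k_0$, near any point with $\zeta>0$ we have

$$
\frac{\partial_u^\nu K_1}{(k_0)_\nu}={\rm Re}\big[c_{k_0}\zeta^{k_0-14}z^{-k_0-\nu}\big]+O(|z|^{-\nu}/\nu).\tag{6}
$$

The poles in $\xi$ lie at $\pm i\zeta$, at distance $|z|$. Cauchy's estimate on a circle of radius $|z|(1-1/\nu)$ gives, in all directions,

$$
\frac{|\partial_u^\nu K_1|}{(k_0)_\nu}\le C\nu^{2N}|z|^{-14-\nu}.\tag{7}
$$

Choose unit complex numbers $\omega_1,\omega_2$ within $O(1/\nu)$ of $e^{i\pi/4}$ and $e^{3i\pi/4}$, such that $c_{k_0}\omega_j^{-k_0-\nu}$ has phase $\pi/4$. Put qubits of unit charge on $2\omega_1\mathbb Z+2\omega_2\mathbb Z$. On each bond of this lattice, put one more qubit of charge $q$, at displacement $\omega_j[1+(\alpha+i\beta)/\nu]$ from one end. Finally, divide all charges by $(k_0)_\nu^{1/2}$.

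By Eq. (6), the couplings of the bond qubit to the two ends tend to a fixed constant times

$$
q\,e^{-\alpha}\cos(\pi/4-\beta)\qquad\text{and}\qquad q\,e^{\alpha}\cos(\pi/4+\beta).
$$

With $\beta=0$ or $\pi/2$, these take any pair of nonzero values. The parameters $q,\alpha,\beta$ can be chosen separately on each bond. All other pairs of qubits are at least $\sqrt2-o(1)$ apart, so by Eq. (7) their summed coupling vanishes as $\nu\to\infty$.

We have thus attained the Ising model on the Lieb lattice with arbitrary periodic nearest-neighbor couplings and fields. Any periodic planar graph can be drawn on a fine Lieb lattice, with each vertex represented by a tree and each edge by one bond between two trees. Omit the unused sites, and lock each tree ferromagnetically by Lemma 1 with $g=1$. *Every periodic transverse-field Ising model on a planar graph is therefore attainable.*

*From Ising qubits to the toric code.*—Put qubits on the edges of a honeycomb lattice, so that they form a kagome lattice. At each honeycomb vertex $v$, add a mediator qubit $\sigma_v$, as in the three-body gadget of Ref. [12]. The mediators sit inside the kagome triangles, so the graph is planar. Let $m_v=\tau_1^z+\tau_2^z+\tau_3^z$ be the sum over the three edges at $v$, and take

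$$
H_v=t^{-3}(\sigma_v^x+\sigma_v^z)+\chi t^{-2}m_v\sigma_v^z .
$$

Its eigenvalues are $\pm t^{-3}\Omega(\chi tm_v)$, where $\Omega(x)=\sqrt{1+(1+x)^2}$.

In the lower branch, we cancel the terms linear and quadratic in $m_v$ by fields and by couplings along the sides of the triangle. What remains is $2^{-7/2}\chi^3m_v^3+O(t)$, and $m_v^3=7m_v+6\tau_1^z\tau_2^z\tau_3^z$. We cancel $7m_v$ by another field and choose $\chi$ to make the three-body coefficient $-1/2$.

The rotations of the $\sigma_v$ that diagonalize the $H_v$ commute with each other. Up to fixed rotations they equal $1+O(t)$, so they change a transverse field on the edge qubits by $O(t)$. The upper branch lies higher by $2\sqrt2\,t^{-3}[1+O(t)]$, and the mediators become ancillas. Letting $t\to0$ shows that the $\mathbb Z_2$ gauge theory

$$
H_\Gamma=\sum_v n_v-\Gamma\sum_e\tau_e^x,\qquad n_v=\tfrac12\big(1-\tau_1^z\tau_2^z\tau_3^z\big),\tag{8}
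$$

is attainable.

At sixth order in $\Gamma$, Eq. (8) generates $-c_6\Gamma^6\sum_pB_p$ with $c_6>0$, where $B_p$ is the product of $\tau^x$ around hexagon $p$ (Sec. S5). Together with the $n_v$, this is the toric code.

One difficulty remains. The construction leaves behind terms that are far larger than the toric code gap, although each is small compared with the energy of the excitations on which it acts. The stability theorems of Refs. [13,14] assume a perturbation that is small compared with the gap. Section S6 extends their method to relatively bounded perturbations, and Sec. S7 completes the proof.

The theorem does not decide the phase diagram at $\Lambda=\mathbb Z^2$, and it does not identify the paramagnet of Refs. [5,6]. The unit cell comes from nested limits, and we give no estimate of its size or of the gap. The result is an existence proof rather than an experimental design. Finding compact patterns in the same phase is a natural task for numerical work.

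In summary, the spin-1/2 dipolar Heisenberg Hamiltonian on a periodically filled square lattice has a gapped $\mathbb Z_2$ spin liquid ground state, for every tilt and with no truncation. Isotropic two-body dipolar exchange alone is enough to produce topological order.

---

# Supplemental Materials

## S1. Norms and Schrieffer-Wolff Transformations

Our systems consist of qubits and ancillas, both called sites. An ancilla $a$ has a Hamiltonian $h_a\ge\lambda_an_a$, where $1-n_a$ projects on its unique zero-energy state. Toric code checks will be treated in the same way, with $h_a=\lambda_an_a$. We call the commuting projectors $n_a$ *labels*.

Let $V=\sum_XV_X$ be a sum of Hermitian terms on finite sets of sites, with no restriction on their diameter. Define

$$
\|V\|_\kappa=\max_i\sum_{X\ni i}e^{\kappa|X|}\|V_X\|,\qquad G_X=1+\sum_{a\subset X}\lambda_an_a .\tag{S1}
$$

The *relative norm* $|V|_\kappa$ is defined in the same way, with $\|V_X\|$ replaced by $|V_X|=\|V_XG_X^{-1}\|$. The symbols $O(\cdot)$ and $o(\cdot)$ for interactions refer to $\|\cdot\|_\kappa$ at any fixed $\kappa$.

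Only overlapping terms fail to commute, and $ne^{-\sigma n}\le1/(e\sigma)$. Hence $\|[S,V]\|_{\kappa-\sigma}\le4\|S\|_\kappa\|V\|_\kappa/(e\sigma)$. Applying this $k$ times with loss $\sigma/k$ gives

$$
\|{\rm ad}_S^kV\|_{\kappa-\sigma}\le k!\,\big(6\|S\|_\kappa/\sigma\big)^k\,\|V\|_\kappa .\tag{S2}
$$

The same bound holds for the relative norm of $V$ if $S$ commutes with the labels.

**Definition.** A periodic qubit Hamiltonian $A$ is *attainable* if, for all $\kappa,\delta>0$, there are a periodic arrangement of molecules and a number $g>0$ such that on all large tori

$$
g^{-1}UH_dU^\dagger={\rm const}+\sum_ah_a+A+V,\qquad\lambda_a\ge1/\delta,\quad|V|_\kappa\le\delta .\tag{S3}
$$

Here $U$ is a finite product of finite-depth circuits and of flows $e^S$ with $\|S\|_\kappa\le\delta$.

All parameters are chosen on the infinite plane. On a torus our identities acquire errors whose norm vanishes as $L\to\infty$, and these are absorbed in $V$.

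Attainability composes. Suppose that each $A_t$ is attainable, and that a finite-depth circuit brings $A_t/g_t$, with $g_t\le1$, to the form (S3) for a model $B$. Suppose also that the new ancilla gaps diverge, and the new errors vanish for every $\kappa$, as $t\to0$. Fix $t$ first, and then choose the accuracy of $A_t$. The circuit commutes with the old ancillas and enlarges supports by a bounded factor. The old error therefore grows by at most a factor depending on $t$, and can be made as small as desired. So $B$ is attainable. In particular, limits of attainable models are attainable.

We also use local Schrieffer-Wolff steps [15]. Let $P_X$ project on $n_a=0$ for all $a\subset X$, and let $Q_X=1-P_X$. Every term splits into three parts:

- a *low-energy* part $D_X$, which acts on the qubits, commutes with the labels, and satisfies $P_XV_XP_X=D_XP_X$;
- an *off-diagonal* part $Q_XV_XP_X+{\rm h.c.}$;
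- an *inert* part $W_X$, which satisfies $W_XP_X=P_XW_X=0$.

An inert term obeys $|W_X|\le\|W_X\|/\min_a\lambda_a$, where the minimum runs over the labels that define $P_X$.

Let $H=\sum h_a+D+W+V$, with gaps at least $\Delta$. Assume that $D$, $W$, and $V$ have norm at most $J_1\ll\Delta$, and that $V$ is off-diagonal with norm $v$. Set $H_X=\sum_{a\subset X}h_a$ and

$$
S=\sum_XH_X^{-1}Q_XV_XP_X-{\rm h.c.}
$$

Then $S=O(v/\Delta)$ and $[S,\sum h_a]=-V$. By Eq. (S2),

$$
e^SHe^{-S}=\sum h_a+D+W+[S,D+W]+\tfrac12[S,V]+O(J_1v^2/\Delta^2).\tag{S4}
$$

The commutator $[S,D+W]$ has no low-energy part. The new off-diagonal part is $O(J_1v/\Delta)$.

## S2. Singlet-Triplet Switches

Within the triplet of a switch, $\mathbf S_a=w_a\mathbf M$ with $\sum_aw_a=1$. We measure positions from the center $\sum_aw_a\mathbf r_a$. On the singlet and triplet, the dipole moment of the spin distribution is then

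$$
\sum_a\mathbf r_aS_a^\alpha=\epsilon\,\mathbf p\,N^\alpha,\qquad N^\alpha=|t_\alpha\rangle\langle s|+{\rm h.c.}
$$

We need a switch with $p_y\ne0$.

For $s>1/3$, take two molecules whose bond makes an angle $\vartheta$ with $\hat x$. The splitting is proportional to $1-3s\cos^2\vartheta$, which changes sign at $\cos^2\vartheta=1/(3s)<1$. The vector $\mathbf p$ lies along the bond, so $p_y\ne0$.

For $s\le1/3$, put molecules 1 and 2 at $(\pm1,0)$, molecule 3 at $(0,1)$, and molecule 4 at $(0,y)$ with $y\ge3$. The couplings are

$$
J_{12}=\frac{1-3s}8,\quad J_{34}=\frac1{(y-1)^3},\quad J_3=\frac{1-3s/2}{2^{3/2}},\quad J_4=\frac{1-3s/(1+y^2)}{(1+y^2)^{3/2}},
$$

where $J_3$ and $J_4$ couple molecules 3 and 4 to each of 1 and 2. Let $\mathbf A=\mathbf S_1+\mathbf S_2$, $\mathbf B_\pm=\mathbf S_3\pm\mathbf S_4$, and $J_\pm=J_3\pm J_4>0$. Up to a constant,

$$
2H=J_{12}\mathbf A^2+J_{34}\mathbf B_+^2+J_+\mathbf A\cdot\mathbf B_++J_-\mathbf A\cdot\mathbf B_- .
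$$

The levels with $A=0$ are $0$ and $J_{34}$. For $A=1$, there is a singlet at $E_s=J_{12}+J_{34}-J_+$ and a quintet above it.

The two triplets with $A=1$ have the basis $|1\rangle$, with $B_+=0$, and $|2\rangle=\mathbf A\cdot\mathbf B_-|1\rangle/\sqrt2$. In this basis,

$$
H-E_s=\begin{pmatrix}J_+-J_{34}&J_-/\sqrt2\\ J_-/\sqrt2&J_+/2\end{pmatrix}.
$$

The determinant has the sign of $4/J_{34}-1/J_3-1/J_4$. At $y=3$ this is at most $32-2^{3/2}-10^{3/2}<0$, and at large $y$ it is positive. The singlet therefore crosses the lower triplet at some $y>3$.

At the crossing,

$$
E_s=J_{12}-J_-^2/J_+\le J_{12}-J_3+3J_4<0,
$$

because $J_3-J_{12}>0.17$ and $J_4<0.032$. All other levels thus lie strictly higher.

The crossing triplet is proportional to $|2\rangle-J_+|1\rangle/(\sqrt2J_-)$. For its $z$ component, the nonzero matrix elements to the singlet are $\langle s|B_-^z|1\rangle=1/\sqrt3$ and $\langle s|B_+^z|2\rangle=\sqrt{2/3}$. The $y$ component of the dipole moment is $[(y+1)\mathbf B_+-(y-1)\mathbf B_-]/2$. Its two contributions have the same sign, so $p_y\neq0$.

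In both cases, a fixed shape on the triplet side of the crossing provides the permanent triplet.

## S3. Effective Ising Model

### A single object

Let the outer switches have size $\epsilon=O(\ell^7)$ and splittings $\mu\ell^{-3}\pm b$, with $b=O(\ell^8)$. Orient them so that they are inversion images of each other when $b=0$. Let the central triplet have size $\epsilon^2$. We expand about Eq. (2) in powers of $\epsilon/\ell$.

The terms linear in $\epsilon$ have the form $\mathbf N_\pm\cdot\mathbf M$. They change the state of one switch, so they do not act within the doublet.

At order $\epsilon^2\ell^{-5}$, the two states of the doublet are connected in two ways. The direct term $\mathbf N_+\cdot\mathbf N_-$ gives an amplitude $a_1$ that does not depend on $\mu$. A virtual transition through the singlet with both switches on gives $a_2/(\mu-1/8)$. Equation (2) has no other singlet.

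The coefficient $a_2$ is nonzero. Since $\nabla f(\hat y)=-3\hat y$, the operator that turns on the upper switch is

$$
-3\epsilon p_y\ell^{-4}\,\mathbf N_+\cdot(\mathbf M_0+\mathbf M_-/16).
$$

On the lower dimer $\mathbf M_-=-\mathbf M_0$, so this operator does not annihilate it. The same holds with the two switches exchanged. We can therefore fix $\mu\in(1,2)$ such that $a_0=a_1+a_2/(\mu-1/8)\ne0$.

By inversion symmetry, the two diagonal entries at this order agree up to $o(\epsilon^2\ell^{-5})$. The remaining corrections are all $o(\ell^9)$:

- third-order terms are $O(\epsilon^3\ell^{-6})$;
- internal excitations of the switches give $O(\epsilon^5\ell^{-8})$;
- the size of the central triplet gives $O(\epsilon^4\ell^{-5})$.

The doublet Hamiltonian is thus

$$
{\rm const}+b\,\tau^z+a_0\epsilon^2\ell^{-5}\tau^x+o(\ell^9).\tag{S5}
$$

The choice $\epsilon_i^2=\ell^{14}|\Gamma_i/a_0|$ gives a transverse field of size $\ell^9|\Gamma_i|$. Its sign is reversed by conjugating with $\tau_i^z$, and $\Gamma_i=0$ is reached as a limit.

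### Separating the qubit from the ancilla

The Hilbert space of an object is $\mathbb C^2\oplus\mathcal Q$, where $\mathcal Q$ contains the excited states. We add a second copy of $\mathcal Q$ with the same energies and with no coupling to other objects. The space becomes $\mathbb C^2\otimes(\mathbb C\oplus\mathcal Q)$, which is a qubit times an ancilla with gap of order $\ell^{-3}$.

Whether an object occupies the added copy is conserved. Moving it from that copy to the doublet gains an energy of order $\ell^{-3}$ and costs at most $O(1)$ in interactions. The added states therefore do not affect the low-energy spectrum.

### Interacting objects

Let $V_{ij}$ be the exchange between objects $i$ and $j$. It is $O(1)$, and it has no low-energy part because the doublets are singlets.

The total spin of each object annihilates its doublet. In $V_{ij}P_iP_j$ we may therefore replace $f(\mathbf r_a-\mathbf r_b)$ by

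$$
f(\mathbf r_a-\mathbf r_b)-f(\mathbf r_a-\mathbf R_j)-f(\mathbf R_i-\mathbf r_b)+f(\mathbf R_{ij})=O(\ell^2R_{ij}^{-5}).
$$

So Eq. (S4) applies with $J_1=O(1)$, $\Delta\sim\ell^{-3}$, and $v=O(\ell^2)$. Three steps reduce the off-diagonal part to $O(\ell^5)$, $O(\ell^8)$, and finally $O(\ell^{11})$.

Acting on the doublets, $V_{ij}$ excites both objects to triplets, so different bonds do not combine at second order. The low-energy part gains

$$
-\sum_{i<j}P_iP_j\,V_{ij}(h_i+h_j)^{-1}V_{ij}\,P_iP_j+O(\ell^{10}).
$$

Replacing the objects by their point limits makes a relative error $O(\epsilon/\ell)=O(\ell^6)$ in this term, which is of order $\ell^7$. Equation (3) is thus correct up to $O(\ell^{10})$.

We choose each detuning $b$ to cancel the longitudinal field of Eq. (3) and leave $\ell^9b_i$. After division by $g=\ell^9$, the inert terms have relative norm $O(\ell^3)$, and all other errors are $o(1)$. This proves that Eq. (5) is attainable with $K=K_0$.

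## S4. Locking of Clusters

We prove Lemma 1. Consider a cluster of $m'\le m$ qubits. By flipping spins, we may assume that its two ground states are fully aligned.

Define the logical qubit by $\tau^z=\tau_1^z$ and $\tau^x=\prod_a\tau_a^x$. The variables $\tau_1^z\tau_a^z$ form the ancilla. The internal Ising energy acts on the ancilla alone and has a gap of order $\Delta$.

Add the field $-t\sum_a\tau_a^x$, which commutes with $\tau^x$. In each sector $\tau^x=\pm1$, the ground state lies within $O(t/\Delta)$ of the ancilla vacuum. The two ground energies first differ at order $m'$, when all the spins are flipped. Every order of flipping contributes with the same sign, so the splitting is $c'\Delta(t/\Delta)^{m'}[1+o(1)]$ with $c'>0$. We choose $t$ to make it $2g|\Gamma_i|$. Then $t/\Delta=O((g/\Delta)^{1/m})=o(g)$.

A unitary $1+O(t/\Delta)$ on the cluster rotates the ground state of each sector to the ancilla vacuum. The cluster Hamiltonian becomes a constant, plus the ancilla energy, plus $-g|\Gamma_i|\tau^x$, plus an inert term of norm $O(t+g)$.

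The rotation changes the couplings between clusters by $o(g)$. These couplings are diagonal, so they equal their values in the ancilla vacuum plus inert terms of norm $O(1)$. A field $gb_i\tau_1^z$ supplies the longitudinal field.

After division by $g$, all inert terms have relative norm $O((1+t)/\Delta)\to0$. The lemma follows from the composition rule of Sec. S1.

## S5. The Plaquette Term

Apply six steps (S4) to Eq. (8), with the $n_v$ as labels and $J_1=O(\Gamma)$. Each support is taken to include all the checks that its term flips. The off-diagonal part is then $O(\Gamma^7)$, and the inert part is $O(\Gamma)$.

Every term generated at order $\Gamma^k$ is a product of at most $k$ operators $\tau^x_e$ times a function of the $n_v$. Its low-energy part is therefore a combination of closed loops of length at most $k$. Below sixth order this is a constant. At sixth order it is a constant plus $-c_6\Gamma^6\sum_pB_p$.

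The coefficient of $B_p$ involves only the six fields around $p$, so we may compute it with all other fields set to zero. It is then the leading tunneling amplitude between two degenerate states of a finite system. This is a sum over the $6!$ orders of flipping, each with five positive energy denominators. Hence $c_6>0$.

Let $g=2c_6\Gamma^6$ and $n_p=(1-B_p)/2$. Up to a constant, the transformed $H_\Gamma/g$ equals

$$
g^{-1}\sum_vn_v+\sum_pn_p+V,\qquad|V|_\kappa=O(\Gamma).\tag{S6}
$$

## S6. Stability of the Gap

Let $H_0=\sum_ah_a$, where $a$ runs over the ancillas and over both kinds of toric code checks, with all $\lambda_a\ge1$. Let $P$ project on the four-dimensional kernel of $H_0$.

**Lemma 2.** *There are constants $\kappa_0,\delta_0>0$, independent of $L$, of the $\lambda_a$, and of the ancilla dimensions, with the following property. If $|V|_{\kappa_0}\le\delta_0$, then for a quasilocal unitary $U$,*

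$$
U(H_0+V)U^\dagger={\rm const}+H_0+W+R,\qquad -\tfrac12H_0\le W\le\tfrac12H_0,\qquad\|R\|=O(e^{-cL}).
$$

*The prefactor in the last bound may depend on the $\lambda_a$ and on the number of sites per cell.*

The iteration below is that of Bravyi, Hastings, and Michalakis [13]. The sorting by flipped checks and the treatment of scattered supports follow Yin and Lucas [14]. Relatively bounded perturbations of product states were treated by Yarotsky [16]. Throughout, $C$ denotes a constant that depends only on the toric code lattice.

### Sorting the terms

Enlarge each support to contain all the checks that it touches. Each term then commutes with every label not contained in its support, and products of terms inherit this property.

Next average each term over conjugation by the signs $1-2n_a$. This splits it into Hermitian pieces $V_{X,F}$, each of which flips exactly the labels in a set $F$. There are at most $2^{C|X|}$ pieces, and none has a larger relative norm. From now on, all norms include the sum over $F$. For a suitable $\kappa_0$, we have $|V|_2\le C\delta_0$.

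Call $X$ *small* if $|X|<L$. Terms that are not small are moved into $R$ whenever they appear. Since $\|V_X\|\le|V_X|\,\|G_X\|$, their total operator norm is exponentially small in $L$.

For small $X$, we now let $P_X$ project on the ancilla vacuum in $X$ and on the eigenvalue $+1$ of *all* stabilizers supported in $X$. Such a stabilizer consists of contractible loops. Thus $P_X$ is a function of the labels in a set $\bar X$, made up of the labels contained in $X$ and the checks enclosed by these loops. We have $|\bar X|\le C|X|^2$, and every check in $\bar X$ lies within distance $C|X|$ of $X$.

If $F\ne\emptyset$, then $P_XV_{X,F}P_X=0$.

If $F=\emptyset$, the term acts on the ancilla vacuum as a combination of Pauli strings that commute with all checks. These strings are shorter than the code distance, so they are stabilizers. The term is then a number, of size at most $|V_{X,F}|$, plus an inert term.

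For an inert interaction $W$, define

$$
w=\max_i\sum_{Y\ni i,\,F}|Y|^4e^{\kappa|Y|}|W_{Y,F}| .
$$

A set of size $n$ with $a\in\bar Y$ must contain one of at most $Cn^2$ sites. Since $\sum_n n^{-2}<\infty$, for every label $a$ we get

$$
\sum_{Y:\,a\in\bar Y}\sum_Fe^{\kappa|Y|}|W_{Y,F}|\le Cw .\tag{S7}
$$

### One step of the iteration

Suppose that the Hamiltonian is $H_0+W+V$, where $W$ is inert, $w$ is small, and $|V|_\kappa=v$.

We seek $S=\sum(T_{X,F}-T_{X,F}^\dagger)$, where $T_{X,F}=T_{X,F}P_X$ flips a nonempty set $F$. For each small $Z$ and each nonempty $F$, we require

$$
H_ZT_{Z,F}+\sum W_{Y,F'}T_{X,F''}P_Z=V_{Z,F}P_Z .\tag{S8}
$$

The sum runs over overlapping $X,Y$ with $X\cup Y=Z$, and over $F',F''$ whose symmetric difference is $F$.

On the range of $T_{Z,F}$, exactly the labels $F$ are excited among those in $Z$. There $H_Z\ge\lambda(F):=\sum_{a\in F}\lambda_a$. Taking $B_{Z,F}=H_ZT_{Z,F}$ as the unknown, we therefore have $\lambda(F)\|T_{Z,F}\|\le\|B_{Z,F}\|$.

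If $F''$ avoids $\bar Y$, then $P_Y$ commutes with $T_{X,F''}$ and the summand in Eq. (S8) vanishes. Otherwise,

$$
\|W_{Y,F'}T_{X,F''}P_Z\|\le2\,|W_{Y,F'}|\,\|T_{X,F''}\|\sum_{a\in F''\cap\bar Y}\lambda_a .
$$

We insert this into the norm (S1). When the fixed site $i$ lies in $X$, we sum over $Y$ using Eq. (S7). When it lies in $Y$, we sum over $X$ for each $a\in\bar Y$ and use $|\bar Y|\le C|Y|^2$.

In both cases the sum in Eq. (S8) has norm at most $Cw\|B\|_\kappa$. For $Cw\le1/2$, the equation is a contraction, and it has a solution with $\|B\|_\kappa\le2v$.

Moving $G_Y$ through a term $S_{X,F}$ increases it by at most $\lambda(F)$. For any Hermitian $A_Y$, this gives

$$
\big|[S_{X,F},A_Y]\big|\le3\lambda(F)\,\|S_{X,F}\|\,|A_Y| .
$$

Hence Eq. (S2) holds for relative norms, with $\|S\|_\kappa$ replaced by $Cv$.

Equation (S8) states that each small term of $V+[S,H_0+W]$ with $F\neq\emptyset$ annihilates its projector $P_Z$. Being Hermitian, such a term is inert. The terms with $F=\emptyset$ are numbers plus inert terms. We add all the inert terms to $W$.

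What remains of $e^S(H_0+W+V)e^{-S}$ is

$$
V'=\sum_{k\ge1}\frac{{\rm ad}_S^kV}{k!}+\sum_{k\ge2}\frac{{\rm ad}_S^{k-1}[S,H_0+W]}{k!}.
$$

Since $[S,H_0]=-\sum(B+B^\dagger)$, the new norms at $\kappa-\sigma$ satisfy

$$
v'\le C\sigma^{-2}v^2,\qquad w'\le w+C\sigma^{-5}v,\tag{S9}
$$

provided that $v/\sigma$ is small.

### Convergence

Start from $W=0$, and take $\kappa_n=1+2^{-n}$ at step $n$. For small $\delta_0$, Eq. (S9) makes $v_n$ decay doubly exponentially, while $w$ stays below $C\delta_0$. The product of the flows converges to a unitary $U$, and only $W$ and $R$ survive.

For Hermitian $W_X$ we have $\|G_X^{-1/2}W_XG_X^{-1/2}\|\le|W_X|$. Since $W_X$ is inert,

$$
\pm W_X\le|W_X|\,Q_XG_X\le2|W_X|\sum_{a\in\bar X}\lambda_an_a .
$$

Summing over terms with Eq. (S7) gives $\pm W\le CwH_0\le H_0/2$. This proves Lemma 2.

## S7. Properties of the Ground States

First choose $\Gamma$ so that the error in Eq. (S6) is below $\delta_0/3$ in the norm of Lemma 2. Then attain $H_\Gamma$ so accurately that its own error is also below $\delta_0/3$ after the six steps of Sec. S5 and division by $g$. This is possible by Eq. (S2), because those steps commute with the ancillas.

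The whole construction is now fixed. By Eq. (S2), any sufficiently weak summable two-body perturbation of $H_d$ contributes less than the remaining $\delta_0/3$. This covers the choice of images on large tori, as well as small changes of tilt and anisotropy.

It also covers small displacements of the molecules and of the period vectors, since $\sum r^{-3}$ converges in two dimensions. We may therefore make all coordinates rational with respect to the axes of the optical lattice. Multiplying them by a common denominator puts the molecules on $\mathbb Z^2$ and only rescales $H_d$.

By Lemma 2, $H_0+W$ has the kernel of $P$'s range as its ground space and a gap of at least $1/2$. The term $R$ shifts the levels and the spectral projector by $O(e^{-cL})$. This proves (iii) and the spectral statements in (i).

Let $\Pi$ project on the four lowest states, and let $O$ act on a fixed number of molecules. The commutator estimate behind Eq. (S2) also applies to a single operator. The full transformation therefore maps $O$ to a sum $\sum_XO_X$ with $\sum_Xe^{|X|/2}\|O_X\|$ bounded uniformly in $L$. Terms with $|X|<L$ act as numbers on the range of $P$, and the others total $O(e^{-cL})$. Hence $\Pi O\Pi$ is a multiple of $\Pi$ up to $O(e^{-cL})$.

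In particular, the eigenvalues of the total $S^z$ on the range of $\Pi$ differ by at most $O(L^2e^{-cL})$. This range is invariant under spin rotations, so it contains only singlets. This completes (i).

Finally, let $O_{\mathbf q}=\sum_{\mathbf R}e^{i\mathbf q\cdot\mathbf R}O_{\mathbf R}$, and let $\psi$ be one of the four eigenstates. The gap gives

$$
\gamma\,\|(1-\Pi)O_{\mathbf q}\psi\|^2\le\langle\psi|[O_{\mathbf q}^\dagger,[H_d,O_{\mathbf q}]]|\psi\rangle+o(1).
$$

The double commutator is $O(L^2)$ because the couplings are summable. Since $\Pi O_{\mathbf q}\Pi$ is a multiple of $\Pi$ up to an exponentially small error, the variance of $O_{\mathbf q}$ is $O(L^2)$. The triangle inequality extends this to superpositions of the four states.

For spin operators the mean vanishes in a singlet, so the structure factor is bounded. This proves (ii) and completes the proof of the theorem. ∎
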